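# Sublinear Space Data Structures for Finite Groups with Constant Query-time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Kumar, Sharma and Thakkar proved that a group of order $n$ can be stored in $O(n)$ words so that two elements can be multiplied in constant time. The matching lower bound counts the ways of labelling the elements rather than the groups. We treat these two costs separately.

Suppose that the data structure may choose the labels, each a constant number of words long. We show that for every $\epsilon>0$, every group of order $n$ can be stored in $O(n^\epsilon)$ words with constant query-time. For solvable groups the labels can be $1,\dots,n$. For such labels we prove that query-time $t$ requires $n^{\Omega(1/t)}$ words.

If the labels are given in advance, then $(1+\epsilon)n\log_2 n$ bits suffice for constant query-time and $(1+o(1))n\log_2 n$ bits do not. This result is independent of the Classification of Finite Simple Groups (CFSG).

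The hardest groups are nonsplit extensions of groups of Lie type over large fields. We multiply in them using polynomial formulas of bounded degree, which come from the cohomology of algebraic groups.

## 1 Introduction

A multiplication query gives two elements of a group $G$ of order $n$ and asks for their product. The Cayley table answers it with one lookup and occupies $n^2$ words. Das, Sharma and Vaidyanathan [8] reduced the space to $O(n^{1+\delta}/\delta)$ words with query-time $O(1/\delta)$. Das, Kumar, Sharma and Thakkar [7] used CFSG to reach $O(n)$ words with constant query-time. To our knowledge this is the best previous bound for general groups.

Linear space is necessary when the labels are given [10], because a single group has at least $n!/n^{\log n}$ Cayley tables on $\{1,\dots,n\}$. This leaves two questions. How much space does the group itself need? And what is the right leading constant for given labels?

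Our main result (Theorem 15) is that, with suitably chosen labels, $O(n^\epsilon)$ words suffice for constant query-time. This holds for every finite group and every $\epsilon>0$. For solvable groups the labels can be $1,\dots,n$. With such labels the exponent cannot be replaced by $o(1)$, even for $2$-groups (Theorem 24).

For given labels we obtain $\log n!+O((n/t)\log n)$ bits with query-time $O(t)$, for $1\le t\le\log n$ (Theorem 12). Thus the constant in the theorem of [7] drops to $1+\epsilon$, which is best possible (Theorem 22). The proof replaces CFSG by the theorems of Brauer–Fowler and Feit–Thompson.

As in [7], we climb a chain of subgroups using two extension theorems. Ours never tabulate a function on the whole group. They write each element as a short word over a small alphabet and tabulate only the effect of the letters. This handles all composition factors except groups of Lie type over large fields. We collect those in a normal subgroup and treat it separately.

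*Related work*: The model with chosen labels is due to Farzan and Munro [10], who stored abelian groups in $O(1)$ words and asked about larger classes. Hamiltonian groups and Z-groups were treated in [8]. The two kinds of extension step come from [7], and the idea of cutting a cube generating sequence into blocks comes from [8]. Our cohomological lemma belongs to the theory of generic cohomology [6]. Its proof uses the filtration and weight estimates of Bendel, Nakano and Pillen [3] (see [4] for twisted groups), applied here to a product of many copies of the algebraic group. The lower bound for chosen labels combines cell sampling, as in [20], with the polynomial Freiman–Ruzsa theorem [15].

*Remark*: Three points remain open. We do not determine the best dependence of the query-time on $\epsilon$. For groups with a large composition factor of Lie type, the labels in Theorem 15 are longer than $\log n$ bits by a factor depending on $\epsilon$, whereas Theorem 24 concerns the labels $1,\dots,n$. Finally, for given labels the excess over $\log n!$ lies between $n\log n/t^2$ and $n\log n/t$, up to constants. We show that this last gap is the same as the gap for storing a permutation with its inverse.

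## 2 Preliminary

Logarithms are to base 2 and $[n]=\{1,\dots,n\}$. We write $O_p(G)$ for the largest normal $p$-subgroup and $F(G)$ for the Fitting subgroup. Standard facts on finite groups and simple groups can be found in [2, 14]. We often use the following one: a perfect group that acts trivially on every factor of an invariant normal series of a group acts trivially on that group.

**Model of computation.** We use the word-RAM with $\Theta(\log n)$-bit words and the usual operations, including multiplication and integer division. Preprocessing is not charged. Our lower bounds hold in the cell-probe model, where only memory accesses are counted.

**Definition 1.** A *labelling* of a group $G$ of order $n$ is an injective map from $G$ to strings of $O(\log n)$ bits. It is *exact* if its image is $[n]$. We say that $G$ has an *$(s,t)$-data structure* if, for some labelling, $s$ words suffice to compute the label of $gh$ from the labels of $g$ and $h$ in time $t$.

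A quantity is *bounded* if it has an upper bound depending only on the fixed parameters, such as $\epsilon$, and on bounds introduced earlier. Constants in $O(\cdot)$ have the same dependence. We may assume that $n$ is large.

**Theorem 2 (Brauer and Fowler [5]).** A group of even order $g>2$ has a proper subgroup of order greater than $g^{1/3}$.

**Theorem 3.** Consider storing a permutation $\pi$ of $[n]$ so that $\pi$ and $\pi^{-1}$ can both be evaluated.

1. (Munro et al. [21]) For $1\le t\le\log n$, query-time $O(t)$ is possible with $\log n!+O((n/t)\log n)$ bits. Query-time $O(\log n/\log\log n)$ is possible with $\log n!+o(n)$ bits.
2. (Golynski [13]) For $t=o(\log n/\log\log n)$, a structure making $t$ probes needs $\log n!+\Omega(n\log n/t^2)$ bits.

**Theorem 4 (Landazuri and Seitz [19], Feit and Tits [12]).** There is an absolute constant $c>0$ with the following property for all large $q$. If a simple group of Lie type over $\mathbb F_q$ is a section of $\mathrm{GL}_m(\mathbb F_r)$, where $r$ is a prime not dividing $q$, then $m\ge q^c$.

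The next lemma uses the doubling argument of Babai and Szemerédi [1].

**Lemma 5.** Fix $\eta>0$. Every group $K$ of order at most $n$ has a subset $Y$ of size $O(n^\eta)$ such that each element of $K$ is a product of boundedly many elements of $Y$.

*Proof.* Let $C_j=\{c_1^{e_1}\cdots c_j^{e_j}:e_i\in\{0,1\}\}$. While $C_j^{-1}C_j\ne K$, choose $c_{j+1}\notin C_j^{-1}C_j$. Then $|C_{j+1}|=2|C_j|$, so the process stops with $j\le\log n$. Cut the sequence into $\lceil1/\eta\rceil$ blocks of length at most $\lceil\eta\log n\rceil$. Let $Y$ consist of the subproducts of each block and their inverses. ∎

## 3 Extension Theorems

Fix $\eta>0$, a group $G$ of order at most $n$, and a normal subgroup $R$. Assume that $R$ has a labelling for which multiplication, and conjugation by any one fixed element of $G$, each take constant time using $s$ words. The case $R=1$ is allowed.

**Definition 6.** Let $R\le H\le G$. A *rewriting structure* for $H$ consists of a labelling, a set $X_H\subseteq H$ of $O(n^\eta)$ *letters*, and tables that support two operations in constant time:

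- multiplying two elements of $H$;
- decomposing a given element as $x_1\cdots x_mr$, with $m$ bounded, $x_i\in X_H$ and $r\in R$.

The group $R$ has such a structure with no letters. To pass from $H$ to a larger subgroup $K$, we fix a left transversal $T$ containing $1$. We label $th$ by the number of $t$ together with the label of $h$. If $H$ is exactly labelled, mixed radix notation makes the labelling of $K$ exact. For each new letter $y$ we store the tables for $r\mapsto y^{-1}ry$ on $R$, at a total cost of $O(sn^\eta)$ words.

**Theorem 7.** If $H\le K\le G$ and $H$ has a rewriting structure, then $K$ has one using $O(([K:H]+s)n^\eta)$ additional words.

*Proof.* Let $X_K=X_H\cup Y$, with $Y$ from Lemma 5. For each $t\in T$ store a bounded word over $Y$ that equals $t$. Concatenating this word with the decomposition of $h$ decomposes $th$. For each $x\in X_K$ and $t\in T$, also store $t'\in T$ and $h'\in H$ with $xt=t'h'$.

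To multiply $g$ by $th$, decompose $g=x_1\cdots x_mr$. First compute $r\cdot th=t\,(t^{-1}rt)h$, obtaining $t^{-1}rt$ one letter of $t$ at a time. Then multiply on the left by $x_m,\dots,x_1$ in turn, using $x\cdot th=t'(h'h)$. Each step needs one lookup and one multiplication in $H$. ∎

**Theorem 8.** If $H\trianglelefteq K\le G$, the quotient $K/H$ is cyclic, and $H$ has a rewriting structure, then $K$ has one using $O((n^\eta+s)n^\eta)$ additional words.

*Proof.* Let $aH$ generate $K/H$ and have order $m$. Take $T=\{a^j:0\le j<m\}$ and $\beta=\lceil n^\eta\rceil$. The new letters are the elements $a^{d\beta^l}$ with $0\le d<\beta$ and $0\le l<\lceil1/\eta\rceil$. The base-$\beta$ digits of $j$ decompose $a^j$.

For each new letter $y$ and each $x\in X_H$, store $y^{-1}xy\in H$. We can now conjugate any $h\in H$ by $y$: decompose $h$, conjugate the factors, and multiply them. Repeating this computes $a^{-j}ha^j$ in constant time. Finally,
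$$a^ih\cdot a^jh'=a^{i+j}(a^{-j}ha^j)h'.$$
If $i+j\ge m$, absorb the stored element $a^m\in H$ into the second factor. ∎

**Corollary 9.** Let $b\ge n^\eta$. Suppose that $R=G_0\le\dots\le G_k=G$, where each step has index at most $b$ or is normal with cyclic quotient. Then $G$ has a rewriting structure of size $O((b+s)n^\eta)$. If $R=1$, the labelling is exact.

*Proof.* Delete $G_i$ whenever $[G_{i+1}:G_{i-1}]\le b$. When no deletion is possible, at most $2/\eta+1$ steps remain. Apply Theorem 7 or 8 to each of them. ∎

## 4 Sublinear Data Structures for Finite Groups

### 4.1 Solvable Finite Groups

**Theorem 10.** For every $\epsilon>0$, every solvable group of order $n$ has an $(O(n^\epsilon),O(1))$-data structure with an exact labelling.

*Proof.* Apply Corollary 9 to a composition series, with $R=1$, $\eta=\epsilon/2$ and $b=n^\eta$. ∎

### 4.2 Groups with Given Labels

Nothing in this subsection uses CFSG.

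**Theorem 11.** Every group of order $n$ has an $(O(n^{3/4}),O(1))$-data structure with an exact labelling.

*Proof.* Let $K$ be minimal among the subgroups of order greater than $n^{2/3}$. If $|K|$ is even, Theorem 2 gives a proper subgroup $H$ with $[K:H]\le n^{2/3}$. If $|K|$ is odd, then $K$ is solvable [11], and we take a normal subgroup $H$ of prime index. In both cases $|H|\le n^{2/3}$ by minimality. Apply Corollary 9 to $1\le H\le K\le G$ with $b=n^{2/3}$ and $\eta=1/12$. ∎

**Theorem 12.** Let a group be given by its Cayley table on $[n]$. For $1\le t\le\log n$, it can be stored in $\log n!+O((n/t)\log n)$ bits so that queries in the given labels take time $O(t)$. It can also be stored in $\log n!+o(n)$ bits with query-time $O(\log n/\log\log n)$.

*Proof.* Store the structure of Theorem 11 and the permutation $\pi$ that sends given labels to chosen labels. A query evaluates $\pi$ twice, multiplies, and evaluates $\pi^{-1}$ once. Now use Theorem 3(1). ∎

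### 4.3 The General Case

Fix $\eta>0$. Call a map *cheap* if it can be evaluated on labels in constant time using $O(n^\eta)$ words.

A simple group of Lie type of untwisted rank $l$ over $\mathbb F_q$ has order at least $q^{l^2/4}$ and acts faithfully on $q^{O(l)}$ points. If its order is at most $n$ and $q\le n^\delta$, then $l\log q\le2\sqrt\delta\log n$. An alternating group of order at most $n$ has degree $O(\log n)$. By CFSG we can therefore fix $\delta>0$ such that every nonabelian simple group of order at most $n$ has one of two properties:

- it acts faithfully on at most $n^\eta$ points; or
- it is of Lie type over $\mathbb F_q$ with $q>n^\delta$.

We call the groups with the second property *large*. A large group has bounded rank. Its universal cover is the simply connected finite group of the same type. This cover has trivial Schur multiplier, and its centre has bounded order prime to $q$.

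**Lemma 13.** Let $\Gamma$ be a perfect group of order at most $n^2$ with a normal $p$-subgroup $P$. Suppose that $Q=\Gamma/P$ is a direct product of universal covers of large groups of characteristic $p$. Then $\Gamma$ has a labelling for which multiplication and each automorphism are cheap.

We prove Lemma 13 in Section 5. The next lemma locates such groups inside $G$.

**Lemma 14.** Every group $G$ of order $n$ has a normal subgroup $R$ such that $G/R$ has no large composition factor and $R\cong(\prod_p\Gamma_p)/Z$. Here the number of factors and $|Z|$ are bounded, and each $\Gamma_p$ is as in Lemma 13. Conjugation by any element of $G$ lifts to automorphisms of the factors $\Gamma_p$.

*Proof.* Let $\mathcal S_p$ be the set of subnormal subgroups $S$ that have a unique maximal normal subgroup $L$, with $S/L$ large of characteristic $p$. Such an $S$ is perfect, and each of its nontrivial quotients maps onto $S/L$. Theorem 4 gives:

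$(*)$ Every homomorphism $S\to\mathrm{GL}_m(\mathbb F_r)$ with $r\ne p$ and $m\le\log n$ is trivial.

We first show that $S/O_p(S)$ is quasisimple. Suppose that $A/B$ is a nonabelian chief factor of $S$ with $A\le L$. By $(*)$ applied to permutation matrices, $S$ fixes each simple direct factor, so $A/B$ is simple. Its outer automorphism group is solvable, so $S=A\,C_S(A/B)$. This is impossible, since both factors are proper normal subgroups and hence lie in $L$. Thus $L$ is solvable. Now factor out $O_p(L)$. Then $F(L)$ is a $p'$-group, and $S$ centralizes it by $(*)$. Since $C_L(F(L))\le F(L)$, the group $L$ is central, as required.

Let $R_p=\langle\mathcal S_p\rangle$ and $P_p=R_p\cap O_p(G)$. The members of $\mathcal S_p$ map to components of $G/O_p(G)$. So $R_p$ is perfect and characteristic, and $R_p/P_p$ is a central product of quasisimple groups with large simple quotients. At most $1/\delta$ large composition factors occur in all.

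Put $R=\prod_pR_p$. Suppose that $A/B$ is a large composition factor with $R\le B$. A minimal subnormal subgroup $S$ of $A$ with $SB=A$ has all its proper normal subgroups inside $B$. So $S$ lies in some $\mathcal S_p$, contradicting $R\le B$. Hence $G/R$ has no large composition factor.

Let $r\ne p$. By $(*)$, $R_r$ centralizes $O_p(G)$. A component centralizes every normal subgroup that does not contain it, so $[R_p,R_r]\le O_p(G)$. Since $R_r$ is perfect, the three subgroups lemma gives $[R_p,R_r]=1$.

Let $Q_p$ be the universal central extension of $R_p/P_p$, and let $\Gamma_p$ be the fibre product of $R_p$ and $Q_p$ over $R_p/P_p$. Automorphisms of $R_p$ lift to $\Gamma_p$. The group $\Gamma_p$ is an extension of $Q_p$ by a $p$-group, and also an extension of $R_p$ by a $p'$-group of bounded order. Its abelianization is therefore trivial.

Let $Z$ be the kernel of $\prod\Gamma_p\to R$. Since the $R_p$ commute, $Z$ maps into the product of the centres of the $Q_p$. This map is injective, because commuting elements of coprime orders with product $1$ are all trivial. So $|Z|$ is bounded. ∎

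**Theorem 15.** For every $\epsilon>0$, every group of order $n$ has an $(O(n^\epsilon),O(1))$-data structure.

*Proof.* Let $\eta=\epsilon/2$ and take $R$ from Lemma 14. Label $\prod\Gamma_p$ by Lemma 13, and label each element of $R$ by the least label of its $|Z|$ preimages. Multiplication in $R$ and conjugation by each fixed element of $G$ are then cheap.

Take a composition series of $G/R$. Refine each nonabelian factor by the chain of pointwise stabilizers in a faithful action on at most $n^\eta$ points. Apply Corollary 9 with $b=n^\eta$ and $s=O(n^\eta)$. ∎

## 5 Proof of Lemma 13

We use two methods, separated by a bounded threshold $p_0$. For $p\le p_0$ we find coordinates in which the group law of $\Gamma$ is polynomial. For $p>p_0$ we show that the extension splits over a $p$-adic version of $Q$. Only the bounds in Method 1 and Lemma 18(a) depend on $p_0$.

### 5.1 Polynomial Maps

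For a map $f$ between abelian groups, put $\Delta_af(x)=f(x+a)-f(x)$. We call $f$ *polynomial of degree at most $d$* if every product of $d+1$ such operators kills it. Maps given by ordinary polynomials in coordinates have this property. A map on a subset is polynomial if it is the restriction of such a map. From now on, "polynomial" includes a bound on the degree.

**Lemma 16.** Abelian groups of order $n^{O(1)}$ can be labelled so that addition and all polynomial maps between them are cheap. This includes maps of several variables and maps defined only on a subgroup.

*Proof.* Let $d$ bound the degrees. Use Corollary 9 with an exponent so small that there are $O(n^{\eta/(2d+2)})$ letters. Decompose the argument into letters $a_1+\dots+a_m$, treating each variable separately. Then
$$f(a_1+\dots+a_m)=\sum_{|J|\le d}\Big(\prod_{j\in J}\Delta_{a_j}\Big)f(0).$$
Tabulate the summands for all tuples of at most $d$ letters. The sum has boundedly many terms.

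For a map defined on a subgroup, build a second structure from a chain that passes through this subgroup. It decomposes elements of the subgroup into letters of the subgroup. The identity map converts between the two labellings, and it is cheap by the first part. ∎

Note that $O(n^\eta)$ words even suffice to store a different polynomial map for every letter.

### 5.2 The Modules Involved

Let $\Bbbk=\overline{\mathbb F}_p$. Each factor of $Q$ is the group of fixed points of $\tau\sigma^e$ on a simply connected simple algebraic group $\mathbb G$, where $q=p^e>n^\delta$. Usually $\sigma$ is the $p$-Frobenius and $\tau$ is a graph automorphism. For Suzuki and Ree groups, $\sigma$ is the special isogeny whose square is the $p$-Frobenius, $e$ is odd and $\tau=1$.

Replace $\mathbb G$ by $\mathbb G^e$ with the endomorphism
$$(g_1,\dots,g_e)\mapsto(\tau\sigma g_e,\sigma g_1,\dots,\sigma g_{e-1}),$$
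which has the same group of fixed points. Taking the product over the factors of $Q$ gives $Q=\mathbb H^\Phi$. Here $\mathbb H=\prod_j\mathbb G_j$ has simple factors of bounded rank, and $\Phi$ permutes them in cycles. Let $\mathfrak h=\operatorname{Lie}\mathbb H$.

For each type, fix a closed embedding of the Chevalley group scheme in some $\mathrm{SL}_m$ whose natural module has all fundamental Weyl modules as summands. This places $Q$ inside an algebra $A=\prod\mathrm{Mat}_m(\mathbb F_{q^6})$ of order $n^{O(1)}$, with one block for each factor of $Q$. We view $A$ as an $\mathbb F_p$-space. Multiplication and inversion in $Q$ are polynomial.

By Steinberg's theorems [22], the simple $\Bbbk Q$-modules are the restrictions of the modules $L(\lambda)=\boxtimes_jL(\lambda_j)$ with every $\lambda_j$ $\sigma$-restricted, and these are pairwise nonisomorphic. Such a $\lambda_j$ is $p$-restricted, so $\dim L(\lambda_j)$ exceeds each coefficient of $\lambda_j$ in the fundamental weights. Hence, if $\dim L(\lambda)$ is bounded, then $\lambda$ is a sum of boundedly many fundamental weights.

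Call a $\Bbbk Q$-module *tame* if it has a filtration of bounded length whose factors are direct sums of simple modules of bounded dimension. An $\mathbb F_pQ$-module $X$ is tame if $X\otimes\Bbbk$ is. Tameness is preserved by submodules, quotients, direct sums, duals, tensor products, and twisting by automorphisms of $Q$. The module $A$ is tame under left or right multiplication.

**Lemma 17.** The group $P$ has bounded class and exponent $p^{O(1)}$. Every elementary abelian $\Gamma$-normal section of $P$ that is centralized by $P$ is tame.

*Proof.* Let $M$ be a noncentral chief factor of $\Gamma$ in $P$. Then $M\otimes\Bbbk$ is the sum of the $f$ distinct Galois conjugates of some $L(\lambda)$. Let $r\ge1$ be the number of nonzero $\lambda_j$, so that $\dim L(\lambda)\ge2^r$.

Galois conjugation moves the support of $\lambda$ one step along each cycle, or two steps along a Suzuki or Ree cycle, which has odd length. A cycle of length $e$ that meets the support therefore meets it at least $e/f$ times. So $f\ge e/r$, and
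$$2/\delta\ \ge\ \log_q|M|\ =\ \frac fe\dim L(\lambda)\ \ge\ \frac{\dim L(\lambda)}r\ \ge\ \frac{2^r}r\ \ge\ 1 .$$
It follows that $r$ and $\dim L(\lambda)$ are bounded. Also $|M|>n^\delta$, so there are boundedly many noncentral chief factors. Since $\Gamma$ is perfect, any run of consecutive central chief factors forms a central section. This proves the claims on class and tameness.

Let $D=P/[P,P]$. The group $D/[D,Q]$ is the kernel of a perfect central extension of $Q$, so it is trivial. Hence every nonzero $p^jD/p^{j+1}D$ contains a noncentral chief factor. Thus $D$ has exponent $p^{O(1)}$, and so does each lower central factor of $P$. ∎

The following lemma is proved in the Appendix.

**Lemma 18.** Let $X$ be a tame $\mathbb F_pQ$-module.

(a) If $p$ is bounded, then the action $Q\to\operatorname{End}X$ is polynomial, and every class in $H^1(Q,X)$ or $H^2(Q,X)$ contains a polynomial cocycle.

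(b) If $p$ is sufficiently large in terms of the bounds for $X$, then $H^1(Q,X)=0$ and $\dim H^2(Q,X)\le\dim\operatorname{Hom}_Q(\mathfrak h,X\otimes\Bbbk)$.

### 5.3 Method 1: Small Characteristic

Assume that $p\le p_0$. We write $\partial$ for the coboundary operator.

**Lemma 19.** Let $X$ be tame, and let $f:Q^i\to X$ have polynomial coboundary. If $i=1$, then $f$ is polynomial. If $i=2$, then $f-\partial b$ is polynomial for some $b:Q\to X$.

*Proof.* Let $Y$ be the space of maps $Q\to X$ of degree at most $d$, with $Q$ acting by right translation. It is a sum of quotients of $\bigoplus_{j\le d}(A^*)^{\otimes j}$, so it is tame. Choose a bounded $d$ that is at least the degrees of $\partial f$ and of the action on $X$. Then $x\mapsto(h\mapsto hx)$ embeds $X$ in $Y$.

Define a polynomial $Y$-valued cochain by
$$\omega(g_1,\dots,g_i)(h)=\partial f(h,g_1,\dots,g_i).$$
The identity $\partial\partial f=0$ says that $\partial\omega=\partial f$ in $Y$. Applying Lemma 18(a) to the cocycle $f-\omega$ gives $f=f_0+\partial\beta$, where $f_0$ is polynomial and $\beta$ is $Y$-valued.

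If $i=1$, then $\partial\beta$ is polynomial because the action on $Y$ is, and we are done. If $i=2$, the image of $\beta$ in $Y/X$ has polynomial coboundary, so it is polynomial by the first case. Thus $\beta=\beta_0+b$, with $\beta_0$ polynomial and $b$ valued in $X$. Then $f-\partial b=f_0+\partial\beta_0$ is polynomial. ∎

**Coordinates on $P$.** Let $I$ be the augmentation ideal of $\mathbb F_pP$, and let $P_i=P\cap(1+I^i)$ be the Jennings series [17; 9, Ch. 11]. It is central with elementary abelian factors, $P_2$ is the Frattini subgroup, and $P_i=\prod_{jp^l\ge i}\gamma_j(P)^{p^l}$. By Lemma 17, its last nontrivial term $M=P_\ell$ has $\ell$ bounded.

Choose $x_1,\dots,x_m$ running through bases of the successive factors. The normal form $\prod x_i^{y_i}$ identifies $P$ with $\mathbb F_p^m$. By Jennings' theorem, a function on $P$ whose linear extension kills $I^{\ell+1}$ has degree at most $\ell$ in the $y_i$, and each $y_i$ is such a function. This class of functions is preserved by translations, inversion and automorphisms. A map that is polynomial in each of two arguments, with a uniform degree bound, is jointly polynomial. Hence multiplication, inversion and all automorphisms of $P$ are polynomial.

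**A polynomial section.** Let $s:Q\to\Gamma$ be a section. Let $\alpha$ be an automorphism of $\Gamma$, inducing $\bar\alpha$ on $Q$. The map $\bar\alpha$ is polynomial, by Lemma 18(a) applied to the twisted module $A$. Define $P$-valued maps by
$$a(g,x)=s(g)xs(g)^{-1},\qquad c(g,h)=s(g)s(h)s(gh)^{-1},\qquad w(g)=\alpha(s(g))\,s(\bar\alpha g)^{-1}.$$

We claim that $s$ can be chosen so that $a$, $c$ and, for every $\alpha$, the map $w$ are polynomial. By induction on $\ell$, we may choose $s$ so that this holds modulo $M$. Write $x_M$ for the last block of coordinates of $x$, and write $\equiv$ for equality up to a polynomial map. Since $M$ is central in $P$, the difference $(xy)_M-x_M-y_M$ is a polynomial in the coordinates of $x$ and $y$ modulo $M$.

*The map $a$.* For $\ell=1$ this is Lemma 18(a), so let $\ell\ge2$. We have $a(g,xy)_M\equiv a(g,x)_M+a(g,y)_M$. Thus $x\mapsto a(\cdot,x)_M$ is a homomorphism from $P$ to the space of all maps $Q\to M$ modulo those of some bounded degree. It factors through $P/P_2$.

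Hence there is $u:Q\to\operatorname{Hom}(P/P_2,M)$ such that $a(g,x)_M-u(g)x$ is polynomial in $g$. It is also polynomial in $x$, because $a(g,\cdot)$ is an automorphism. So $a(g,x)_M\equiv u(g)x$. Taking last blocks in
$$a(g,a(h,x))=c(g,h)\,a(gh,x)\,c(g,h)^{-1}$$
gives $u(g)hx+g\,u(h)x\equiv u(gh)x$. Therefore $g\mapsto u(g)g^{-1}$ has polynomial coboundary in the tame module $\operatorname{Hom}(P/P_2,M)$. By Lemma 19 it is polynomial, and so are $u$ and $a$.

*The map $c$.* Associativity gives $c(g,h)c(gh,k)=a(g,c(h,k))\,c(g,hk)$. The last blocks show that $\partial(c_M)\equiv0$. Take $b$ from Lemma 19 and replace $s(g)$ by $b(g)^{-1}s(g)$. This makes $c$ polynomial and does not change $a$.

*The map $w$.* Applying $\alpha$ to the definition of $c$ gives
$$w(g)\,a(\bar\alpha g,w(h))\,c(\bar\alpha g,\bar\alpha h)=\alpha(c(g,h))\,w(gh).$$
So $w(g)_M+\bar\alpha(g)w(h)_M\equiv w(gh)_M$. Lemma 19, applied to $M$ twisted by $\bar\alpha$, shows that $w$ is polynomial. This proves the claim.

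Label $xs(g)$ by $(x,g)\in\mathbb F_p^m\times A$. The product of $(x,g)$ and $(y,h)$ is $(x\,a(g,y)\,c(g,h),\,gh)$. The image of $(x,g)$ under $\alpha$ is $(\alpha(x)w(g),\,\bar\alpha g)$. Both maps are polynomial, hence cheap by Lemma 16.

### 5.4 Method 2: Large Characteristic

Assume that $p>p_0$, where $p_0$ is large compared with the finitely many bounds used below. Suzuki and Ree groups do not occur. By Lemma 18(b), the tame modules we meet are semisimple.

Replace each field in $A$ by its ring of Witt vectors to obtain $\hat A$. Let $\hat Q\subset\hat A$ be the corresponding twisted or untwisted Chevalley group. It maps onto $Q$ with kernel the uniform, and so torsion-free, pro-$p$ group $K=\exp(p\mathfrak g)$. Here the Lie ring $\mathfrak g$ is a direct summand of the $\mathbb Z_p$-module $\hat A$. We have $K/K^p=\bar{\mathfrak g}:=\mathfrak g/p\mathfrak g$ and $\bar{\mathfrak g}\otimes\Bbbk=\mathfrak h$.

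The module $\bar{\mathfrak g}$ has one simple summand for each factor of $Q$, and each summand contains the nonzero image of a nilpotent matrix in $\mathfrak g$. Such images therefore span $\bar{\mathfrak g}$. Hence $K/K^p$ is generated by the elements $u^p$, where $u=\exp Y\in\hat Q$ and $Y\in\mathfrak g$ is nilpotent.

Call a finite continuous $\hat Q$-module *small* if its composition factors are tame $\mathbb F_pQ$-modules. Cohomology of $\hat Q$ is continuous cohomology.

**Lemma 20.** If $X$ is small, then $H^1(\hat Q,X)=H^2(\hat Q,X)=0$.

*Proof.* We may assume that $X$ is simple. Consider the exact sequence
$$0=H^1(Q,X)\to H^1(\hat Q,X)\to\operatorname{Hom}_Q(\bar{\mathfrak g},X)\to H^2(Q,X)\to H^2(\hat Q,X).$$
Each $u$ as above acts unipotently on $X$ with Jordan blocks of bounded size. So a cocycle $z$ satisfies $z(u^p)=(u-1)^{p-1}z(u)=0$, and it vanishes on $K$. Thus $H^1(\hat Q,X)=0$, and the map into $H^2(Q,X)$ is injective. By Lemma 18(b) it is bijective, so the last map is zero. It remains to show that the last map is onto.

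Let $E$ be an extension of $\hat Q$ by $X$. Let $\tilde K$ be the preimage of $K$, and let $N$ be the closed subgroup generated by the $p$-th powers in $\tilde K$. The group $\tilde K/N$ has exponent $p$ and class at most 2, so it is a Lie algebra over $\mathbb F_p$ under the Lazard correspondence [18].

A lift $\tilde u$ of $u$ acts on this algebra with Jordan blocks of bounded size, as it does on $X$ and on $\bar{\mathfrak g}$. So $\tilde u^p$ acts trivially. These elements and the central subgroup $X$ generate $\tilde K/N$, which is therefore abelian.

Thus $\tilde K$ is powerful, and every element of $N$ is a $p$-th power [9, Ch. 3]. If $y\in\tilde K$ and $y^p\in X$, then $y\in X$ because $K$ is torsion-free, and so $y^p=1$. Hence $X\cap N=1$.

The tame module $\tilde K/N$ now splits as $X\oplus N_1/N$ for some $N_1\trianglelefteq E$. So $E$ is the pullback of the extension $E/N_1$ of $Q$ by $X$, as required. ∎

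**Lemma 21.** If $X$ is small and $x\in X$, then $g\mapsto gx$ is the restriction of a polynomial map $\hat A\to X$. If $p^\kappa X=0$, this map factors through $\hat A/p^\kappa\hat A$.

*Proof.* Let $V=\bigoplus_{j\le d}\hat A^{\otimes j}$, with tensor products over $\mathbb Z_p$. The module $A\otimes\Bbbk$ contains every fundamental module of every $\mathbb G_j$. So, for a bounded $d$, each composition factor of $X$ occurs in $V/pV$, and it is a quotient by semisimplicity.

For each submodule $X'\le X$, Lemma 20 gives $H^1(\hat Q,\operatorname{Hom}(V,X'))=0$. Hence every $\hat Q$-map $V\to X/X'$ lifts to $X$. It follows that $X$ is a sum of images of $V$. The action on $V$ is polynomial of degree at most $d$ with coefficients in $\mathbb Z_p$, which gives both claims. ∎

**Multiplication.** Apply Lemma 20 along a chief series of $\Gamma$ in $P$. This gives a homomorphism $\phi:\hat Q\to\Gamma$ lifting $\hat Q\to Q$. Choose a bounded $\kappa$ such that the exponent of $P$ divides $p^{\kappa-1}$. Then $\phi$ factors through the image $Q_\kappa$ of $\hat Q$ in $A_\kappa=\hat A/p^\kappa\hat A$, and $|A_\kappa|=n^{O(1)}$.

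Since $P$ has class less than $p$, the Lazard correspondence identifies it with a Lie ring $\mathfrak p$. The group product is polynomial by the Baker–Campbell–Hausdorff formula, and homomorphisms become additive. Through $\phi$, the ring $\mathfrak p$ is a small module.

Represent $x\phi(g)$ by $(x,g)\in\mathfrak p\times Q_\kappa$. The product of $(x,g)$ and $(y,h)$ is $(x\,(g\cdot y),\,gh)$. To compute $g\cdot y$, decompose $y$ as a sum of letters, and apply Lemmas 21 and 16 to each letter. So multiplication of pairs is cheap.

**Automorphisms.** Let $\alpha\in\operatorname{Aut}\Gamma$. By the vanishing of $H^2$, the map $\bar\alpha$ lifts to a homomorphism $\hat\alpha:\hat Q\to Q_\kappa$. It is polynomial, by Lemma 21 applied to the element $1$ of the module $A_\kappa$ twisted by $\hat\alpha$.

The homomorphisms $\alpha\phi$ and $\phi\hat\alpha$ agree modulo $P$. By the vanishing of $H^1$, they are conjugate under some $y\in P$. Thus
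$$\alpha(x\phi(g))=\alpha(x)\,y\,\phi(\hat\alpha g)\,y^{-1},$$
which is cheap.

**Unique labels.** It remains to select one pair for each element of $\Gamma$. Write $\hat A=\mathfrak g\oplus\mathfrak c$. Given $(x,g)$, compute a lift $g_0\in A_\kappa$ of $\bar g\in A$ that depends only on $\bar g$. To do so, decompose $\bar g$ into letters and add stored lifts of the letters.

Write $g_0g^{-1}=1+a+b$ with $a\in p\mathfrak g$ and $b\in p\mathfrak c$, working modulo $p^\kappa$. Call the pair *normal* if $a=0$. Multiplying $g$ on the left by $\exp a'$, where $a'\in p^j\mathfrak g$ and $j\ge1$, changes $a$ by $-a'$ modulo $p^{j+1}$. Hence each element of $\Gamma$ has at most one normal pair. Also, $\kappa$ repetitions of
$$(x,g)\mapsto\big(x\,\phi(\exp a)^{-1},\ (\exp a)\,g\big)$$
produce a normal pair.

Each repetition is cheap by Lemma 16. Indeed, $\exp$ is polynomial modulo $p^\kappa$, and $a\mapsto\phi(\exp a)\in\mathfrak p$ is additive on $p\mathfrak g/p^\kappa\mathfrak g$. We use the normal pairs as labels. This completes the proof of Lemma 13. ∎

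## 6 Lower Bounds

### 6.1 Given Labels

**Theorem 22.** Let $t=o(\log n/\log\log n)$. A data structure that handles every Cayley table of a cyclic group on $[n]$ with $t$ probes needs $\log n!+\Omega(n\log n/t^2)$ bits.

*Proof.* For fixed $\pi$ and a random permutation $\alpha$, the product $\pi\alpha$ is an $n$-cycle with probability $1/n$. By a union bound, some fixed list of $n^3$ permutations contains such an $\alpha$ for every $\pi$.

Put $\rho=\pi\alpha$, and define a group on $[n]$ by $\rho^i(1)\cdot\rho^j(1)=\rho^{i+j}(1)$. Store this group, the index of $\alpha$, and the labels $\rho^{\pm1}(1)$. Since $\rho^{\pm1}(x)=x\cdot\rho^{\pm1}(1)$, we can evaluate $\pi$ and $\pi^{-1}$ with $t+O(1)$ probes and $O(\log n)$ extra bits. Apply Theorem 3(2). ∎

The proofs of Theorems 12 and 22 are reductions in opposite directions. So groups with given labels and permutations have the same cell-probe trade-off, up to a constant factor in time and $O(n^{3/4})$ words.

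### 6.2 Chosen Labels

We need two results from additive combinatorics. Let $Y\subseteq\mathbb F_2^k$ and $0<\theta\le1/2$.

- If $y_1+y_2=y_3+y_4$ has at least $\theta|Y|^3$ solutions in $Y$, then some $Y'\subseteq Y$ has $|Y'|\ge\theta^{O(1)}|Y|$ and $|Y'+Y'|\le\theta^{-O(1)}|Y'|$. This is the Balog–Szemerédi–Gowers theorem [23].
- If $|Y+Y|\le C|Y|$, then $Y$ is covered by $2C^{12}$ cosets of a subspace of size at most $|Y|$. This is the theorem of Gowers, Green, Manners and Tao [15].

**Lemma 23.** Let $\Lambda\subseteq\mathbb F_2^a\times\mathbb F_2^b$ project injectively to the first factor. Call $u\in\Lambda$ *rich* if $u+u'\in\Lambda$ for at least $\theta|\Lambda|$ points $u'\in\Lambda$. Then the graphs of $\theta^{-O(1)}$ affine maps $\mathbb F_2^a\to\mathbb F_2^b$ cover all but $\theta|\Lambda|$ of the rich points.

*Proof.* Let $Y$ be any set of at least $\theta|\Lambda|$ rich points. Two applications of Cauchy–Schwarz give at least $\theta^8|\Lambda|^3$ solutions of $y_1+y_2=y_3+y_4$ in $Y$. Hence a coset of size at most $|\Lambda|$ contains $\theta^{O(1)}|\Lambda|$ points of $Y$.

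These points have distinct first coordinates, so the fibres of the coset over the first factor have size $\theta^{-O(1)}$. The coset is covered by that many affine graphs, one of which contains $\theta^{O(1)}|\Lambda|$ points of $Y$. Remove these points and repeat. ∎

**Theorem 24.** There is a constant $c>0$ with the following property. Let $n=8^m$ and $t\le\log n$. Any scheme that chooses an exact labelling for each group of order $n$ and answers queries with $t$ probes needs $\Omega(n^{c/t})$ words.

*Proof.* Let $V=\mathbb F_2^m$. For a bilinear map $B:V\times V\to V$, let $G_B$ be the set $V^3$ with the product
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+B(x,y')).$$
Then $(x,y,z)^2=(0,0,B(x,y))$. Write $x$, $y$, $z$ also for the elements $(x,0,0)$, $(0,y,0)$, $(0,0,z)$.

For random $B$ and two independent random pairs, the two values of $B$ coincide with probability at most $2^{-m}+5\cdot4^{-m}\le2\cdot2^{-m}$. So at least half of the maps $B$ have collision probability at most $4\cdot2^{-m}$. We consider only these. By Cauchy–Schwarz, $B(x,y)$ lies in any given set of density $\theta$ with probability at most $2\sqrt\theta$.

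Suppose that the scheme uses $S$ words, where $2\le S\le n^{c/t}$, and put $\gamma=S^{-5t}$. For a tuple $(x,x',y,y',z')$, consider the five queries
$$x\cdot x',\qquad y\cdot y',\qquad u=x\cdot y,\qquad z=u\cdot u,\qquad z\cdot z'.$$
Some sequence of $5t$ addresses is the probe sequence of at least a $\gamma$ fraction of the tuples. Call these tuples *good*. Call the addresses and their contents the *sketch* of $B$. There are $2^{O(tm)}$ sketches, and for each we fix one map $B'$ that has this sketch.

Let $\psi:G_B\to G_{B'}$ be the bijection that matches labels. It respects all five products of a good tuple. Let $f(g)\in V^2$ be the first two coordinates of $\psi(g)$. For a good tuple we have $z=B(x,y)$ and
$$f(x+x')=f(x)+f(x'),\qquad f(y+y')=f(y)+f(y'),$$
$$\psi(z)=\big(0,0,B'(f(x)+f(y))\big),\qquad\psi(z+z')=\psi(z)+\psi(z').$$

Apply Lemma 23 with $\theta=(\gamma/14)^2$ to the three sets $\{(x,f(x))\}$, $\{(y,f(y))\}$ and $\{(\psi(z),z)\}$. At most a $3\theta$ fraction of the tuples are good and involve a point that is not rich. At most a $2\theta+2\sqrt\theta$ fraction involve an uncovered rich point. So at least a $\gamma/2$ fraction are good with all three points covered. Hence there are affine maps $A_1,A_2,A_3$ such that
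$$B(x,y)=A_3\big(0,0,B'(A_1x+A_2y)\big)$$
for a $\gamma^{O(1)}$ fraction of the pairs $(x,y)$. If $c$ is small, this fraction is at least $2^{-m/4}$. The right side is one of $2^{O(m^2)}$ functions $\Theta$ fixed in advance.

Fix $\Theta$ and put $N=\lfloor m^2/4\rfloor$. A subspace that contains $x\otimes y$ for a $2^{-m/4-1}$ fraction of the pairs has dimension at least $(3m/4-2)^2\ge N$. Indeed, it contains $x\otimes y$ for at least $3m/4-2$ independent vectors $x$, each with that many independent vectors $y$.

Now draw $N$ random pairs. Suppose that $B$ agrees with $\Theta$ on a $2^{-m/4}$ fraction of all pairs. Then, with probability at least $2^{-(m/4+1)N}$, the drawn tensors are independent and $B$ agrees with $\Theta$ on every drawn pair. On the other hand, a random $B$ takes prescribed values on $N$ independent tensors with probability $2^{-mN}$.

So each $\Theta$ accounts for a $2^{-\Omega(m^3)}$ fraction of the maps $B$. For large $m$, the $2^{O(m^2)}$ functions $\Theta$ cannot account for half of them, a contradiction. ∎

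## Appendix: Proof of Lemma 18

For a dominant weight $\mu$ of $\mathbb H$, let $H^0(\mu)$ be the induced module and $\Delta(\mu)=H^0(\mu^*)^*$ the Weyl module.

In the weight space of each $\mathbb G_j$, take the sum of the unit vectors along the fundamental weights. Let $|\lambda|$ be the inner product of $\lambda$ with the sum of these vectors, scaled so that fundamental weights have $|\omega|\ge1$. This linear function is positive on positive roots, and $|\mu^*|=|\mu|$. For dominant $\mu$,
$$\sqrt p\,|\mu|\le|\Phi^*\mu|\le p\,|\mu|,$$
with equality on the right when $p\ge5$.

The *height* of a rational module is the largest value of $|\lambda|$ on its weights. By Section 5.2, a semisimple tame $\Bbbk Q$-module is the restriction of a rational module of bounded height.

We use the following facts from [16].

**(F1)** [II.4] The group $\operatorname{Ext}^i(\Delta(\mu),H^0(\nu))$ vanishes unless $i=0$ and $\mu=\nu$. Consequently, $\operatorname{Ext}^i(\Delta(\mu),N)\ne0$ forces $\mu\le\nu$ for some weight $\nu$ of $N$.

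**(F2)** [II.4.20, II.A] The bimodule $\Bbbk[\mathbb H]$ has a filtration with one factor $H^0(\mu)\boxtimes H^0(\mu^*)$ for each dominant $\mu$. The factors with $|\mu|\le b$ form a sub-bimodule $C_b$. If $Z$ has height at most $b$, then its matrix coefficients lie in $C_b$, and $H^*(\mathbb H,Z)$ is computed by the cochains in $Z\otimes C_b^{\otimes i}$.

**(F3)** [I.3–I.5] The functor $\operatorname{Ind}=\operatorname{Ind}_Q^{\mathbb H}$ is exact. Restriction followed by evaluation gives $H^i(\mathbb H,\operatorname{Ind}X)\cong H^i(Q,X)$. For rational $L$ we have $\operatorname{Ind}L=L\otimes\operatorname{Ind}\Bbbk$.

**(F4)** [II.6, II.9, II.12] Suppose that $p$ is large compared with the rank and the heights involved. Then rational modules are semisimple and $H^0(\mu)=L(\mu)$. For the first Frobenius kernel $\mathbb G_1$ of a simple group, $H^*(\mathbb G_1,L(\nu))=0$ if $\nu\ne0$. Also $H^1(\mathbb G_1,\Bbbk)=0$, and $H^2(\mathbb G_1,\Bbbk)$ is the Frobenius twist of $(\operatorname{Lie}\mathbb G)^*$.

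As in [3], the Lang map $h\mapsto h\Phi(h)^{-1}$ identifies $\operatorname{Ind}\Bbbk$ with $\Bbbk[\mathbb H]$ under $\Phi$-twisted conjugation. So $\operatorname{Ind}\Bbbk$ has a filtration with factors $N_\mu=H^0(\mu)\otimes H^0(\mu^*)^\Phi$.

### A.1 Only Bounded Weights Contribute

*Claim.* Let $V$ and $L$ be finite-dimensional rational modules of bounded height, and let $i\le2$. If $\operatorname{Ext}^i(V,L\otimes N_\mu)\ne0$, then $|\mu|$ is bounded independently of $p$.

The group in question equals $\operatorname{Ext}^i(\Delta(\mu)^\Phi,N)$, where $N=V^*\otimes L\otimes H^0(\mu)$. Let $\mathbb K=\ker\Phi$. The Hochschild–Serre spectral sequence has
$$E_2^{r,s}=\operatorname{Ext}^r_{\mathbb H/\mathbb K}\big(\Delta(\mu)^\Phi,\ H^s(\mathbb K,N)\big).\tag{1}$$
By (F1), $|\Phi^*\mu|$ is at most the height of $H^s(\mathbb K,L(\nu))$ for some $s\le2$ and some composition factor $L(\nu)$ of $N$.

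Now $\mathbb K=\prod_j\mathbb K_j$, where $\mathbb K_j$ lies in the first Frobenius kernel of $\mathbb G_j$. Thus $\Bbbk[\mathbb K_j]$ has height $O(p)$ under conjugation. By the Künneth formula, $H^s(\mathbb K,L(\nu))$ is a sum of subquotients of modules
$$L(\nu)\otimes\Bbbk[\mathbb K_{j_1}]\otimes\dots\otimes\Bbbk[\mathbb K_{j_s}].$$
Its height is therefore at most $|\nu|+O(p)$, however many factors $\mathbb H$ has. We obtain $|\Phi^*\mu|\le|\mu|+O(p)$. The lower bounds on $|\Phi^*\mu|$ now prove the claim.

### A.2 Proof of Part (a)

Let $p$ be bounded, and first let $X$ be a tame $\Bbbk Q$-module. We show that for each bounded $b$ there is a finite-dimensional submodule $Z\subseteq\operatorname{Ind}X$ of bounded height such that:

1. evaluation maps $Z$ onto $X$;
2. $\operatorname{Ext}^i(V,\operatorname{Ind}X/Z)=0$ for all $i\le2$ and all finite-dimensional $V$ of height at most $b$.

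If $X$ is semisimple, it is the restriction of a rational module $L$ of bounded height. Take $Z=L\otimes C_{b'}$ with $b'$ given by A.1. The height of $Z$ is bounded because $p$ is.

In general we use induction on the length of the filtration. Let $0\to X'\to X\to X''\to0$ be exact. Choose $Z''$ for $(X'',b)$. Then choose $Z'$ for $(X',b_1)$, where $b_1$ is the larger of $b$ and the height of $Z''$. Let $\tilde Z$ be the preimage of $Z''$ in $\operatorname{Ind}X$. By property 2, the sequence
$$0\to\operatorname{Ind}X'/Z'\to\tilde Z/Z'\to Z''\to0$$
splits. Let $Z$ be the preimage of a complement. Then $Z$ is an extension of $Z''$ by $Z'$, and $\operatorname{Ind}X/Z$ is an extension of $\operatorname{Ind}X''/Z''$ by $\operatorname{Ind}X'/Z'$. Both properties follow.

Taking $V=\Bbbk$ shows that $H^i(\mathbb H,Z)\to H^i(Q,X)$ is onto for $i\le2$. By (F2), the matrix coefficients of $X$, and a cocycle from each class, come from functions in some $C_b$ with $b$ bounded. It remains to see that such functions are polynomial on $Q$.

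Compare the filtration (F2) for $\mathbb H$ with those for its factors. This shows that $C_b$ is spanned by products of at most $b$ functions, each of height at most $b$ on a single $\mathbb G_j$. There are finitely many possibilities for $p$ and the type of $\mathbb G_j$. So each such function is a polynomial of bounded degree in the entries of $g_j$.

On $Q$, the matrix $g_j=\sigma^{j-1}g_1$ is obtained from $g_1$ or $\sigma g_1$ by a field automorphism, which is $\mathbb F_p$-linear. Hence its entries are polynomial in the coordinates of $A$.

For an $\mathbb F_pQ$-module $X$, apply this to $X\otimes\Bbbk$ and compose with an $\mathbb F_p$-linear retraction $\Bbbk\to\mathbb F_p$. ∎

### A.3 Proof of Part (b)

It suffices to treat a simple $\Bbbk Q$-module $L=L(\lambda)$ of bounded height. Indeed, the vanishing of $H^1$ then makes tame modules semisimple, and both sides of the inequality are additive.

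By (F3), $\dim H^i(Q,L)\le\sum_\mu\dim H^i(\mathbb H,L\otimes N_\mu)$. By A.1, only weights $\mu$ with bounded $|\mu|$ contribute for $i\le2$. For these we take $N=L\otimes L(\mu)$ in (1).

By (F4) and the Künneth formula, $H^s(\mathbb K,N)=N^{\mathbb H}\otimes H^s(\mathbb K,\Bbbk)$. This vanishes unless $\mu=\lambda^*$. For $s=0,1,2$, the module $H^s(\mathbb K,\Bbbk)$ is $\Bbbk$, $0$ and $(\mathfrak h^*)^\Phi$ respectively. The terms of (1) with $r>0$ and $s\le2$ therefore vanish by (F1). Hence $H^1(Q,L)=0$ and
$$\dim H^2(Q,L)\le\dim\operatorname{Hom}_{\mathbb H}(L^*,\mathfrak h^*)\le\dim\operatorname{Hom}_Q(\mathfrak h,L).\qquad∎$$
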